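\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\de}{\partial}
\newcommand{\HFK}{\mathrm{HFK}}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trunk}{trunk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Cobordisms, trunk, and torsion]{Non-orientable cobordisms, trunk,\\ and torsion in Floer homologies}
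\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gong and Marengon, following Juh\'asz, Miller, and Zemke, bounded the change of the instanton and knot Floer torsion orders along a possibly non-orientable cobordism in terms of its genus and its number of local maxima. We replace the number of maxima by a quantity which is a maximum over heights rather than a total, and which can be arbitrarily smaller. In knot Floer homology we prove a sharper inequality, valid for every torsion exponent. It follows that the knot Floer torsion orders of a knot are less than half its trunk, and that they grow at most like the square root of the crossing number. We also compute the refined cobordism distance for pairs of knots whose torsion orders agree.
\end{abstract}

\maketitle

\section{Introduction}

A surface in a 4-manifold may have small genus and still be embedded in a complicated way. For a knot cobordism in $I\times S^3$, this complexity is usually measured by counting the critical points of the height function. Juh\'asz, Miller, and Zemke~\cite{JMZ} showed that torsion in knot Floer homology forces an orientable cobordism to have many local maxima, and Gong and Marengon~\cite{GM} extended this to non-orientable cobordisms and to instanton homology. In this paper we show that torsion forces more: the cobordism must already be complicated at a single height.

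Let $\F=\mathbb Z/2$. The unoriented knot Floer homology~\cite{OSS} of a knot $K\subset S^3$ has the form
\[
\HFK'(K)\cong \F[U]\oplus\bigoplus_{k=1}^N \F[U]/(U^{n_k}),\qquad n_1\geq\dots\geq n_N\geq1.
\]
We set $\Ord_U^k(K)=n_k$ for $k\leq N$, and $\Ord_U^k(K)=0$ for $k>N$. The numbers $\Ord_v^k(K)$ are defined in the same way from $\HFK^-(K)$. Thus $\Ord_U=\Ord_U^1$ and $\Ord_v=\Ord_v^1$ are the torsion orders of \cite{GM} and \cite{JMZ}. As in \cite{GM}, $\Ord_I(K)$ is the least $n\geq0$ such that $P^n$ annihilates the torsion of Kronheimer and Mrowka's $I^\sharp(K)$; see Section~\ref{sec:bgI}.

A \emph{cobordism} from $K_1$ to $K_2$ will be a smooth connected surface $\Sigma\subset I\times S^3$, orientable or not, whose height function is Morse with distinct critical values. We put $\gamma(\Sigma)=-\chi(\Sigma)$. If $\Sigma$ has $M$ local maxima, then \cite[Theorem 1.1 and Remark 1.2]{GM} state that
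\begin{equation}\label{eq:GM}
\Ord(K_1)\leq\max\{\Ord(K_2),M\}+\gamma(\Sigma)
\end{equation}
for $\Ord=\Ord_I$ and for $\Ord=\Ord_U$. For orientable $\Sigma$ and $\Ord=\Ord_v$, this is \cite[Theorem 1.2]{JMZ}.

\begin{definition}
Let $\Sigma_{\leq t}$ and $\Sigma_{\geq t}$ be the parts of $\Sigma$ below and above a regular height $t$. Define
\[
\mu(\Sigma)=\max_t\, b_0(\Sigma_{\geq t})-1
\qquad\text{and}\qquad
\tr(\Sigma)=\max_t\,\dim H_1(\Sigma_{\leq t},K_1;\F).
\]
We call $\tr(\Sigma)$ the \emph{trunk} of $\Sigma$.
\end{definition}

One can read $\tr(\Sigma)$ from a movie. Start a counter at $0$, add $1$ at each saddle which does not join two components of $\Sigma_{\leq t}$, and subtract $1$ at each maximum. The trunk is the largest value that the counter takes. We will see in Lemma~\ref{lem:count} that
\begin{equation}\label{eq:compare}
\mu(\Sigma)\leq M
\qquad\text{and}\qquad
\max\{\mu(\Sigma),\gamma(\Sigma)\}\leq\tr(\Sigma)\leq\mu(\Sigma)+\gamma(\Sigma).
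\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a cobordism from $K_1$ to $K_2$, orientable or not. Then
\begin{equation}\label{eq:I}
\Ord_I(K_1)\leq\max\{\Ord_I(K_2),\mu(\Sigma)\}+\gamma(\Sigma)
\end{equation}
and, for every $k\geq1$,
\begin{equation}\label{eq:U}
\Ord_U^k(K_1)\leq\max\{\Ord_U^k(K_2)+\gamma(\Sigma),\ \tr(\Sigma)\}.
\end{equation}
If $\Sigma$ is orientable, then \eqref{eq:U} also holds with $\Ord_U^k$ replaced by $\Ord_v^k$ or by $\Ord_I$.
\end{theorem}

By \eqref{eq:compare}, the theorem implies all three cases of \eqref{eq:GM}. The gain is unbounded. In Proposition~\ref{prop:gap} we give knots for which \eqref{eq:U} with $k=1$ is an equality, while \eqref{eq:GM} is arbitrarily far from an equality for every cobordism to the unknot.

The proofs in \cite{JMZ,GM} compare the double of $\Sigma$ with a product by attaching all the necessary tubes at once. We instead follow the doubles of the surfaces $\Sigma_{\leq t}$, along which tubes appear and disappear, so that only the largest genus matters. This principle is the one behind Juh\'asz and Zemke's stabilization distance~\cite{JZ}. It is also related to Sarkar's ribbon distance~\cite{SarkarRibbon}, but we do not need the movie to pass through knots at intermediate heights.

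Most of the work concerns non-orientable surfaces. The proof of \eqref{eq:GM} for $\Ord_U$ slides the bands until only one is non-orientable, and this loses control of $\tr(\Sigma)$. We therefore keep the saddles and maxima in their given order, and we use no decorated cobordism maps for non-orientable surfaces. Saddles are treated with the grid maps of \cite{SarkarTau,OSS}, and each maximum returns a factor of $U$ by means of the relative homology action of Ni and Zemke~\cite{Ni,ZGraph}.

\begin{remark}
For non-orientable $\Sigma$, we do not prove the instanton inequality in the stronger form \eqref{eq:U}.
\end{remark}

We now describe some applications.

\subsection{The trunk of a knot}
Ozawa~\cite{Ozawa} defined $\trunk(K)$ as the minimum, over all Morse embeddings of $K$ in $\R^3$, of the largest number of points in which a horizontal plane meets the knot. It is at most twice the bridge index $\operatorname{br}(K)$, and it can be arbitrarily smaller; for instance, the trunk of a connected sum is the larger of the trunks of the summands~\cite{DZ}. So the next result strengthens the inequality $\Ord_v(K)\leq\operatorname{br}(K)-1$ of \cite{JMZ}.

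\begin{corollary}\label{cor:trunk}
For every knot $K$,
\[
\max\{\Ord_v(K),\Ord_U(K)\}\leq\tfrac12\trunk(K)-1.
\]
If $K$ is concordant to a positive torus knot $T_{p,q}$, then $\trunk(K)\geq2\min\{p,q\}$.
\end{corollary}

The bound is sharp for torus knots, where it recovers Ozawa's formula $\trunk(T_{p,q})=2\min\{p,q\}$.

\subsection{The crossing number}
The bridge index and the unknotting number bound the torsion order from above \cite{JMZ,AE}, but both can grow linearly with the crossing number $c(K)$. We are not aware of an earlier sublinear bound.

\begin{corollary}\label{cor:crossing}
For every knot $K$,
\[
\max\{\Ord_v(K),\Ord_U(K)\}\leq31\sqrt{c(K)}.
\]
The exponent $1/2$ is optimal for both torsion orders.
\end{corollary}

\subsection{Surfaces in the 4-ball}
For all $\gamma,m\geq1$, Gong and Marengon found a knot $K_{\gamma,m}$ of non-orientable slice genus $\gamma$ whose surfaces of genus $\gamma$ all have at least $m$ radial minima \cite[Corollary 1.7]{GM}. In fact $m$ minima must lie in different components of the surface inside one ball.

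\begin{corollary}\label{cor:ball}
Let $X\subset B^4$ be a connected surface with boundary $K$, in general position with respect to the radial function. Then some concentric ball meets $X$ in at least $\Ord_U(K)-b_1(X)+1$ components. If $K=K_{\gamma,m}$ and $b_1(X)=\gamma$, this number is $m$.
\end{corollary}

\subsection{The refined cobordism distance}
The distance $d_u^r(K_1,K_2)$ of \cite{GM} is the minimum of $\max\{m,M\}+\gamma(\Sigma)$ over all non-orientable cobordisms and all concordances from $K_1$ to $K_2$, where $m$ and $M$ count minima and maxima. The case $k=1$ of the following inequality is \cite[Corollary 1.6]{GM}.

\begin{corollary}\label{cor:distance}
For all knots $K_1,K_2$ and all $k\geq1$,
\[
|\Ord_U^k(K_1)-\Ord_U^k(K_2)|\leq d_u^r(K_1,K_2).
\]
For every $r\geq1$, the knots $T_{2r,2r+1}\#T_{4r-1,4r}$ and $T_{4r-1,4r}$ have the same torsion order $\Ord_U$, and their distance $d_u^r$ equals $r$.
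\end{corollary}

The inequalities of \cite{JMZ,GM} have been developed in several other directions. Allen and Livingston~\cite{AL} interpolated between the two knot Floer torsion orders, Eftekhary~\cite{Eftekhary} proved bounds for tangle replacements, and Himeno~\cite{Himeno} determined the unoriented band unknotting numbers of torus knots. Zhu~\cite{Zhu} studied knots of torsion order one and compared the two orders. For concordances, the smaller torsion exponents already enter the torsion distance of \cite{JMZ}.

\subsection*{Organisation}
Section~\ref{sec:bgI} recalls what we need about $I^\sharp$, and Section~\ref{sec:techI} contains the Morse theory and the instanton argument. Sections~\ref{sec:bgHFK} and~\ref{sec:techHFK} play the same roles for knot Floer homology. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:applications}, apart from the examples, which are in Section~\ref{sec:examples}.

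\section{Background on instanton homology}\label{sec:bgI}

Kronheimer and Mrowka~\cite{KM1} defined instanton homology with local coefficients over the ring $\F[T_0^{\pm1},\dots,T_3^{\pm1}]$, which contains the element
\[
P=T_1T_2T_3+T_1T_2^{-1}T_3^{-1}+T_1^{-1}T_2T_3^{-1}+T_1^{-1}T_2^{-1}T_3.
\]
As in \cite{GM}, we fix a base change to a Noetherian domain $\mathcal S$ which sends $T_0$ to $1$ and $P$ to a non-zero element. We write $I^\sharp(K)$ for the resulting $\mathcal S$-module, whose torsion is annihilated by a power of $P$. We use three facts.

\begin{enumerate}
\item[(I1)] An oriented cobordism $\Sigma$ induces an $\mathcal S$-linear map $I^\sharp(\Sigma)$. It is invariant under isotopy rel boundary, respects composition, and is the identity for a product \cite{KM1}.
\item[(I2)] If $\Sigma'$ is obtained from a connected oriented cobordism $\Sigma$ by an oriented internal 1-handle addition, then $I^\sharp(\Sigma')=P\cdot I^\sharp(\Sigma)$ \cite[Lemma 3.2]{KM2}.
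\item[(I3)] If a cobordism $\Sigma$ from $K_1$ to $K_2$ has no maxima, then $\Ord_I(K_1)\leq\Ord_I(K_2)+\gamma(\Sigma)$. This is the case $M=0$ of \eqref{eq:GM}.
\end{enumerate}

\section{A technical result for instantons}\label{sec:techI}

We begin with two lemmas of Morse theory, which are used in the knot Floer setting too. Singular homology has coefficients in $\F$, and
\[
h(t)=\dim H_1(\Sigma_{\leq t},K_1).
\]
Call a critical point \emph{early} if passing it changes $b_0(\Sigma_{\leq t})$. The early points are the minima and the saddles that join two components of the sublevel set.

\begin{lemma}\label{lem:count}
The function $h$ is unchanged at an early point, increases by $1$ at any other saddle, and decreases by $1$ at a maximum. Moreover $h(0)=0$, $h(1)=\gamma(\Sigma)$, and \eqref{eq:compare} holds.
\end{lemma}

\begin{proof}
Since $\Sigma$ is connected and $K_2\neq\varnothing$, the groups $H_2(\Sigma,K_1)$ and $H_2(\Sigma_{\leq t},K_1)$ vanish. Therefore $h(t)=b_0(\Sigma_{\leq t})-1-\chi(\Sigma_{\leq t})$, which gives the claims about $h$. Consider the exact sequence
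\[
0\to H_2(\Sigma,\Sigma_{\leq t})\to H_1(\Sigma_{\leq t},K_1)\to H_1(\Sigma,K_1).
\]
The last group has dimension $\gamma(\Sigma)$. The first has a basis given by the components of $\Sigma_{\geq t}$ which miss $K_2$. There are $b_0(\Sigma_{\geq t})-1$ of these, and each contains a maximum. Now \eqref{eq:compare} follows.
\end{proof}

\begin{lemma}\label{lem:break}
Up to isotopy rel boundary, a cobordism $\Sigma$ has both of the following decompositions.
\begin{enumerate}
\item[(a)] A concordance without maxima, followed by a cobordism $\Sigma'$ without minima such that $\tr(\Sigma')=\tr(\Sigma)$.
\item[(b)] A cobordism without maxima, followed by a concordance $C$ without minima such that $\tr(C)=\mu(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ and $q$ be consecutive critical points, with $q$ above $p$ and $\ind q\leq\ind p$. In an intermediate level, the ascending disc of $p$ and the descending disc of $q$ have dimensions with sum at most $2$. By general position they can be made disjoint, so the heights of $p$ and $q$ can be exchanged by an isotopy (see \cite[Section 4]{BP}).

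This applies whenever $q$ is early and $p$ is not, since then $\ind q\leq1\leq\ind p$. The handle of $p$ does not change the set of components of the sublevel set. Hence after the exchange $q$ is still early and $p$ is still not. Repeating, we move all early points below all the others, preserving the order within each of the two classes.

The lower part $R$ is then connected. It is built from a collar of $K_1$ and some discs by attaching bands in the pattern of a tree, so it is a concordance without maxima. The upper part $\Sigma'$ has no minima, and $\tr(\Sigma')=\tr(\Sigma)$ by Lemma~\ref{lem:count}. This proves (a).

Since the order of the early points was preserved, we also have $\max_t b_0(R_{\leq t})=\max_t b_0(\Sigma_{\leq t})$. Applying the construction upside down gives the decomposition in (b), with $\mu(C)=\mu(\Sigma)$. Finally $\tr(C)=\mu(C)$ by \eqref{eq:compare}.
\end{proof}

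\begin{proposition}\label{prop:I}
Let $\Sigma$ be an oriented cobordism from $K_1$ to $K_2$ without minima, and let $\overline\Sigma$ be its reflection, from $K_2$ to $K_1$. Then
\[
P^{\tr(\Sigma)-\gamma(\Sigma)}\cdot I^\sharp(\overline\Sigma)\circ I^\sharp(\Sigma)=P^{\tr(\Sigma)}\cdot\id.
\]
\end{proposition}

\begin{proof}
Let $D_t$ be the double of $\Sigma_{\leq t}$ along its top boundary. As there are no minima, $D_t$ is a connected oriented cobordism from $K_1$ to itself. It changes by an isotopy unless $t$ crosses a critical value $t_0$.

Near a saddle, $D_t$ is modelled on $\{x^2-y^2+u^2=t-t_0\}\subset\R^3\subset\R^4$. So $D_{t_0+\epsilon}$ is obtained from $D_{t_0-\epsilon}$ by adding a 1-handle, while $h$ increases by $1$. Near a maximum the model is $\{-x^2-y^2+u^2=t-t_0\}$. So $D_{t_0-\epsilon}$ is obtained from $D_{t_0+\epsilon}$ by adding a 1-handle, while $h$ decreases by $1$.

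The exponent $\tr(\Sigma)-h(t)$ is never negative, so (I2) shows that $P^{\tr(\Sigma)-h(t)}\cdot I^\sharp(D_t)$ is independent of $t$. Compare $t$ near $0$ with $t=1$.
\end{proof}

\section{Background on unoriented knot Floer homology}\label{sec:bgHFK}

\subsection{The two complexes}
Let $(S,\boldsymbol\alpha,\boldsymbol\beta,\mathbf w,\mathbf z)$ be a Heegaard diagram for a link $L\subset S^3$, with $n\geq2$ basepoints of each kind \cite{OSLinks}. We assume it is \emph{admissible}: there is no non-zero non-negative periodic domain which misses all the basepoints. The components of $S\setminus\boldsymbol\alpha$ will be called \emph{$\alpha$-regions}. Each contains two basepoints and corresponds to an arc of $L$, so it belongs to a well-defined component of $L$.

We treat two theories together. In the \emph{unoriented} theory every basepoint has weight $U$. In the \emph{oriented} theory the points of $\mathbf z$ have weight $U$ and those of $\mathbf w$ have weight $0$. Put $\wt(\phi)=\prod_p\wt(p)^{n_p(\phi)}$, with $0^0=1$. The complex is freely generated over $\F[U]$ by $\mathbb T_\alpha\cap\mathbb T_\beta$, with
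\[
\de\x=\sum_{\y}\ \sum_{\substack{\phi\in\pi_2(\x,\y)\\ \ind\phi=1}}\#\widehat{\mathcal M}(\phi)\cdot\wt(\phi)\cdot\y .
\]
For a knot $K$, we write $H(K)$ for $\HFK'(K)$ or $\HFK^-(K)$, according to the theory.

For a grid diagram $\G$, the $\alpha$-regions are the rows, and $\de$ counts empty rectangles \cite{MOS}. We write $H(\G)$ for the homology. In the unoriented theory the labels $\mathbf w$ and $\mathbf z$ play no role, and a grid diagram is just a grid with two basepoints in each row and in each column. We use the following facts in both theories.

\begin{enumerate}
\item[(H1)] If $\G$ has size $n$ and represents the split union of a knot $K$ and a possibly empty unlink, then $H(\G)\cong H(K)^{\oplus 2^{n-1}}$ as ungraded $\F[U]$-modules. See \cite[Proposition 6.5]{OSLinks}, \cite[Section 2]{OSS}, and \cite[Chapters 7 and 8]{GridBook}.
\item[(H2)] If there is a concordance without maxima from $K$ to $K'$, then $H(K)$ is a direct summand of $H(K')$. Indeed, the concordance map over $\F[u,v]$ has a left homotopy inverse \cite[Theorem 1.7]{ZRibbon}.
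\item[(H3)] Connected sum corresponds to the tensor product of complexes over $\F[U]$, and mirroring to duality. In particular $K\#\overline K$ and $K$ have the same torsion order. See \cite[Section 3]{JMZ} and \cite[Remark 4.4]{GM}.
\end{enumerate}

\subsection{The relative homology action}
Let $\lambda_1,\dots,\lambda_M$ be generic oriented paths in $S$ whose endpoints lie in $2M$ distinct $\alpha$-regions. Let $a_j(\phi)$ be the algebraic intersection number of $\lambda_j$ with $\de_\alpha\phi$, the part of the boundary of the domain of $\phi$ lying on $\boldsymbol\alpha$. Define an endomorphism $\de_\s$ over $\F[U,s_1^{\pm1},\dots,s_M^{\pm1}]$ by replacing $\wt(\phi)$ with $\wt(\phi)\prod_j s_j^{a_j(\phi)}$ in the formula for $\de$.

The numbers $a_j$ are additive under concatenation. Hence, as usual, only boundary degenerations contribute to $\de_\s^2$, and each $\alpha$-region and each $\beta$-region contributes once \cite[Theorem 5.5]{OSLinks}. The two regions containing the ends of $\lambda_j$ have $a_j=1$ and $a_j=-1$, and the other regions cancel in pairs. We obtain
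\begin{equation}\label{eq:curv}
\de_\s^2=\varepsilon\sum_j(s_j+s_j^{-1})\cdot\id,
\end{equation}
where $\varepsilon=U^2$ in the unoriented theory and $\varepsilon=0$ in the oriented one.

Let $A_j$ be the derivative of $\de_\s$ with respect to $s_j$, evaluated at $\s=(1,\dots,1)$. For $j\neq k$, let $A_{jk}$ be the mixed second derivative at the same point. Write $[X,Y]=XY+YX$. Differentiating \eqref{eq:curv} gives
\begin{equation}\label{eq:A}
[\de,A_j]=0,\qquad [A_j,A_k]=[\de,A_{jk}]\quad(j\neq k).
\end{equation}
Thus the $A_j$ induce commuting operators on homology. They are the relative homology actions of \cite{Ni} and \cite[Section 5]{ZGraph}; see \cite{BLZ} for the case of links. The following invariance statement is proved in \cite[Section 5]{ZGraph} for 3-manifolds. We recall the argument, which does not depend on the weights.

\begin{lemma}\label{lem:invariance}
Take two admissible diagrams for the same multi-based link, with systems of paths whose ends lie in corresponding $\alpha$-regions. Then there is an $\F[U]$-linear isomorphism between their homologies which intertwines all the $A_j$.
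\end{lemma}

\begin{proof}
Moving an endpoint within its $\alpha$-region does not affect $a_j$, so we may let the paths end at basepoints. Two paths with the same ends differ by a mod 2 cycle in $S$. Since the ambient manifold is $S^3$, this cycle is a sum of push-offs of $\alpha$- and $\beta$-curves and a boundary $\de Z$. The push-offs have zero intersection with $\de_\alpha\phi$; for a $\beta$-curve this is because $\de\phi$ is null-homologous. The term $\de Z$ changes $A_j$ by the commutator of $\de$ with the map $\x\mapsto\bigl(\sum_{x\in\x}Z(x)\bigr)\x$. So on homology $A_j$ depends only on the ends of $\lambda_j$.

The two diagrams are related by isotopies, handleslides, and stabilisations away from the basepoints \cite[Section 3]{OSLinks}. A stabilisation can be done away from the paths, and then it identifies the two actions. The other moves, and changes of almost complex structure, induce equivalences $\Phi$ that count discs or triangles. Weight the same count by the intersection number of $\lambda_j$ with the part of the boundary on curves of type $\alpha$. Counting ends of one-dimensional moduli spaces shows that this gives a null-homotopy of $[\Phi,A_j]$.

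The only additional ends occur for a move $\boldsymbol\alpha\to\boldsymbol\alpha'$, and involve index one discs out of the top generator of $(\boldsymbol\alpha',\boldsymbol\alpha)$. The weight of such a disc is the difference of its multiplicities at the ends of $\lambda_j$. This is zero, because these discs miss the basepoints for grading reasons.
\end{proof}

\subsection{Saddle maps}
Let $p$ be a lattice point of a grid diagram $\G$. Suppose that, of the four squares at $p$, the north-east and south-west ones contain basepoints and the other two are empty. A \emph{swap} moves these two basepoints horizontally into the empty squares, producing a diagram $\G'$. In the oriented theory we require both basepoints to be in $\mathbf z$. We keep the paths $\lambda_j$ fixed on the grid torus. The following maps are those of \cite{SarkarTau} and \cite[Section 5]{OSS}.

\begin{lemma}\label{lem:swap}
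There are $\F[U]$-linear maps $f\colon H(\G)\to H(\G')$ and $g\colon H(\G')\to H(\G)$ which commute with every $A_j$ and satisfy $gf=U\cdot\id$.
\end{lemma}

\begin{proof}
Let $e(\x)=1$ if $p\in\x$, and $e(\x)=0$ otherwise. For a rectangle from $\x$ to $\y$, the swap changes the number of basepoints of weight $U$ inside it by $e(\y)-e(\x)$. It does not change the number of basepoints of weight $0$, nor the numbers $a_j$. Hence $f(\x)=U^{e(\x)}\x$ and $g(\x)=U^{1-e(\x)}\x$ commute with $\de_\s$, and therefore with $\de$ and the $A_j$.
\end{proof}

\section{A technical result for $\HFK'$ and $\HFK^-$}\label{sec:techHFK}

\subsection{A splitting lemma}
In the hat theory, the homology action on a split link is free \cite{Wang,Kim}. We need the following version over $\F[U]$.

\begin{lemma}\label{lem:split}
Let $L$ be the split union of a non-empty link $L'$ and a knot $O$. There is a number $N$ with the following property. Let $\G$ be a grid diagram for $L$ with at least $N$ rows on each component. Suppose that exactly one end of $\lambda_j$, and no end of any other $\lambda_k$, lies in a row belonging to $O$. Then there is an $\F[U]$-linear endomorphism $E$ of $H(\G)$ such that
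\[
E^2=0,\qquad [A_j,E]=\id,\qquad [A_k,E]=0\quad(k\neq j).
\]
\end{lemma}

\begin{proof}
Fix grid diagrams for $L'$ and $O$, and let $N$ exceed both their sizes. After stabilising them, we may assume that each component has as many basepoints as it has in $\G$. Join the two tori by a tube with one foot in a square of each. On the tube, place two meridians $\alpha_0$ and $\beta_0$ which meet in two points $\theta^+$ and $\theta^-$. They bound two bigons $\phi_1,\phi_2$ from $\theta^+$ to $\theta^-$. The result is a Heegaard diagram for the same multi-based link as $\G$.

This diagram is admissible. Indeed, a periodic domain missing the basepoints has total multiplicity zero on each grid. If it is non-negative, it vanishes on both grids, and then on the bigons. By Lemma~\ref{lem:invariance}, we may work in this diagram.

A generator has the form $\x\times\theta^\pm$, where $\x$ is a pair of grid states. Let $\phi$ be a non-negative domain from $\x\times\theta^+$ to $\y\times\theta^-$. Let $b_1,b_2$ be its multiplicities in the bigons, and $m_1,m_2$ those in the two regions containing the feet of the tube. The corner condition at $\theta^+$ reads $b_1+b_2-m_1-m_2=1$. The bigons have Euler measure $1/2$, the two regions at the feet have Euler measure $-3/2$, and all the other regions are squares. Let $n_\x(\phi)$ be the sum of the average multiplicities of $\phi$ at the points of $\x$. Lipshitz's index formula \cite[Corollary 4.10]{Lipshitz} gives
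\begin{align*}
\ind\phi&=\tfrac12(b_1+b_2)-\tfrac32(m_1+m_2)+2\cdot\tfrac14(b_1+b_2+m_1+m_2)+n_\x(\phi)+n_\y(\phi)\\
&=1+n_\x(\phi)+n_\y(\phi).
\end{align*}
If $\ind\phi=1$, then $\phi$ vanishes near every point of $\x$ and $\y$. Along a grid circle, the multiplicity of $\de\phi$ can change only at these points, and every grid circle contains one of them. So $\de\phi$ misses the grid circles, and $\phi$ vanishes on both grids. Hence $\x=\y$ and $\phi$ is $\phi_1$ or $\phi_2$. Each bigon has a unique holomorphic representative up to translation.

With respect to the splitting of the generators according to $\theta^+$ and $\theta^-$, we therefore have
\[
\de_\s=\begin{pmatrix}X&Y\\ \xi\cdot\id&X'\end{pmatrix},
\qquad
\xi=\prod_k s_k^{a_k(\phi_1)}+\prod_k s_k^{a_k(\phi_2)}.
\]
We have $\de_\alpha(\phi_1-\phi_2)=\pm\alpha_0$. The curve $\alpha_0$ separates the ends of $\lambda_j$, and it does not separate the ends of any other path. So $\xi$ is a Laurent monomial times $1+s_j$.

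By \eqref{eq:curv}, the lower left entry $\xi\cdot(X+X')$ of $\de_\s^2$ vanishes. Since $\xi\neq0$ and the module is free over a domain, $X=X'$. Now set $E=\bigl(\begin{smallmatrix}0&\id\\0&0\end{smallmatrix}\bigr)$. Then $E^2=0$ and
\[
[\de_\s,E]=\xi\cdot\id.
\]
Evaluating at $\s=(1,\dots,1)$ shows that $E$ is a chain map. Differentiating with respect to $s_k$ at that point shows that $[A_k,E]=\delta_{jk}\cdot\id$.
\end{proof}

\subsection{Movies of grid diagrams}
Let $\Sigma$ be a cobordism from $K_1$ to $K_2$ without minima, with $b$ saddles and $M$ maxima. Number the maxima from the bottom, and let $i_j$ be the number of saddles below the $j$-th one.

\begin{lemma}\label{lem:movie}
There are links $L_0=K_1,L_1,\dots,L_b$ with the following properties.
\begin{enumerate}
\item[(a)] $L_b$ is the split union of $K_2$ and an unlink $O_1\cup\dots\cup O_M$.
\item[(b)] $O_j$ is a split component of $L_i$ for every $i\geq i_j$.
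\item[(c)] For any $N$, there are grid diagrams $\G_i$ for the $L_i$, with at least $N$ rows on each component, such that $\G_i$ is obtained from $\G_{i-1}$ by a swap. The same rows belong to $O_j$ in all the $\G_i$ with $i\geq i_j$.
\end{enumerate}
If $\Sigma$ is oriented, the swaps can be taken in the oriented sense.
\end{lemma}

\begin{proof}
The movie of $\Sigma$ consists of isotopies, band surgeries, and deletions of split unknots. Instead of deleting the $j$-th unknot $O_j$, shrink it into a small ball, and keep that ball away from the rest of the link and from all later bands. Let $L_i$ be the link after the $i$-th surgery. Then (a) and (b) hold. By general position, we can slide each band off the earlier ones by an isotopy of the link to which it is attached. So we may assume that all the surgeries are performed along disjoint bands attached to $K_1$.

Consider a swap in a planar grid diagram, where the segments from the north-east basepoint go up and right, and those from the south-west basepoint go down and left. The swap replaces these two corners with a clasp. In other words, it is surgery along a band which joins the corners and has one full twist. Every band has a ball neighbourhood which is orientation-preservingly diffeomorphic to this model. If the surgery is oriented, the two basepoints have the same label. Rotating the model by $\pi$ about the diagonal through them changes that label, so we may assume that it is $\mathbf z$.

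Isotope disjoint neighbourhoods of the $b$ bands to small copies of the model, whose projections are disjoint from each other and from the rest of the knot. Approximate the remaining arcs by horizontal and vertical segments, with vertical segments crossing over horizontal ones. Choose their coordinates to be distinct and outside the narrow ranges used by the models. Adding small zigzags, we can make each of these arcs contain at least $N$ horizontal segments. This gives $\G_0$, and performing the swaps in order gives the $\G_i$. The bands after the $i_j$-th one do not meet $O_j$, so the rows of $O_j$ do not change.
\end{proof}

\subsection{The main result in knot Floer homology}

\begin{proposition}\label{prop:HFK}
Let $\Sigma$ be a cobordism from $K_1$ to $K_2$ without minima. Work in the unoriented theory, or in either theory if $\Sigma$ is oriented. For some $d\geq1$ there are $\F[U]$-linear maps $F\colon H(K_1)^{\oplus d}\to H(K_2)^{\oplus d}$ and $G\colon H(K_2)^{\oplus d}\to H(K_1)^{\oplus d}$ such that
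\[
U^{\tr(\Sigma)-\gamma(\Sigma)}\cdot GF=U^{\tr(\Sigma)}\cdot\id.
\]
\end{proposition}

\begin{proof}
Write $\tau=\tr(\Sigma)$. Apply Lemma~\ref{lem:movie}, with $N\geq M$ so large that Lemma~\ref{lem:split} applies to the component $O_j$ of $L_{i_j}$ for every $j$. Put $V_i=H(\G_i)$. The grids have a common size $n$. By (H1), we have $V_0\cong H(K_1)^{\oplus d}$ and $V_b\cong H(K_2)^{\oplus d}$ with $d=2^{n-1}$.

For each $j$, choose two rows of $\G_b$, one belonging to $O_j$ and one to $K_2$, so that all $2M$ rows are distinct. Let $\lambda_j$ be a path between basepoints of $\G_0$ in these two rows, which follows the projection of the knot $K_1$. We use the same paths in every $\G_i$. By Lemmas~\ref{lem:split} and~\ref{lem:movie}, there are operators $E_j$ on $V_{i_j}$ with $E_j^2=0$ and $[A_k,E_j]=\delta_{jk}\cdot\id$.

We first show that the action on $V_0$ is divisible by $U$. The horizontal segments of $\lambda_j$ miss the horizontal circles. A vertical segment joining basepoints $p$ and $q$ of $\G_0$ contributes $\pm(n_p(r)-n_q(r))$ to $a_j(r)$, for any rectangle $r$. So if $a_j(r)\neq0$, then $r$ contains a basepoint of $\G_0$, and $U$ divides $\wt(r)$. It follows that $A_j$ and $A_{jk}$ are divisible by $U$ on the complex of $\G_0$. That complex is free, so we can divide \eqref{eq:A} by $U$. We obtain operators $B_j$ on $V_0$ with
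\begin{equation}\label{eq:B}
A_j=U B_j,\qquad [B_j,A_k]=0\quad(k\neq j).
\end{equation}

We now pass the critical points in order. After $i$ saddles and $j$ maxima we have $h=i-j\leq\tau$, by Lemma~\ref{lem:count}. We claim that at this stage there are $\F[U]$-linear maps $F\colon V_0\to V_i$ and $G\colon V_i\to V_0$, which commute with $A_k$ for all $k>j$, such that
\begin{equation}\label{eq:induction}
U^{\tau-(i-j)}\cdot GF=U^\tau\cdot\id.
\end{equation}
At the start, take $F=G=\id$.

Suppose that the next critical point is a saddle. Take $f$ and $g$ from Lemma~\ref{lem:swap}, and set $F'=fF$ and $G'=Gg$. These commute with the same $A_k$, and $G'F'=U\cdot GF$. Since $i+1-j\leq\tau$, equation \eqref{eq:induction} holds at the next stage.

Suppose instead that it is a maximum, so that $i=i_{j+1}$. Write $A$, $B$, $E$ for $A_{j+1}$, $B_{j+1}$, $E_{j+1}$, and set
\[
F'=EF+AEFB,\qquad G'=BGEA+GE.
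\]
Every factor commutes with $A_k$ for $k>j+1$, so $F'$ and $G'$ do as well. The relations $[A,E]=\id$ and $E^2=0$ give $EAE=E$ and $[A^2,E]=0$, and hence $EA^2E=0$. Expanding the product, we find
\[
G'F'=BGEF+GEFB.
\]
By \eqref{eq:B}, and because $A$ commutes with $F$ and $G$,
\[
U\cdot G'F'=AGEF+GEFA=G(AE+EA)F=GF.
\]
So \eqref{eq:induction} holds at the next stage in this case too.

At the last stage $i-j=b-M=\gamma(\Sigma)$, and \eqref{eq:induction} is the required identity.
\end{proof}

\section{Applications}\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\gamma=\gamma(\Sigma)$ and $\tau=\tr(\Sigma)$. We start with the knot Floer inequalities, and let $\Ord^k$ stand for $\Ord_U^k$ or $\Ord_v^k$. By (H2), $\Ord^k$ cannot decrease along a concordance without maxima. By Lemma~\ref{lem:break}(a), we may therefore assume that $\Sigma$ has no minima.

Take $F$ and $G$ from Proposition~\ref{prop:HFK}. Let $Q_i$ be the torsion submodule of $H(K_i)^{\oplus d}$, and put $N=\max\{\Ord^k(K_2)+\gamma,\tau\}$. Since $N\geq\tau$,
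\[
U^NQ_1=G\bigl(U^{N-\gamma}F(Q_1)\bigr)\subset G\bigl(U^{N-\gamma}Q_2\bigr).
\]
Thus $U^NQ_1$ is a subquotient of $U^{N-\gamma}Q_2$. Over a principal ideal domain, passing to a subquotient cannot increase the minimal number of generators. For $U^\ell Q_i$, this number is $d$ times the number of torsion exponents of $K_i$ which exceed $\ell$. Fewer than $k$ exponents of $K_2$ exceed $N-\gamma$. Hence fewer than $k$ exponents of $K_1$ exceed $N$, which means that $\Ord^k(K_1)\leq N$.

Next consider $\Ord_I$, with $\Sigma$ orientable. By (I3) and Lemma~\ref{lem:break}(a), we may again assume that there are no minima. Put $N=\max\{\Ord_I(K_2)+\gamma,\tau\}$. For a torsion element $x\in I^\sharp(K_1)$, Proposition~\ref{prop:I} gives
\[
P^Nx=I^\sharp(\overline\Sigma)\bigl(P^{N-\gamma}I^\sharp(\Sigma)x\bigr)=0.
\]
So $\Ord_I(K_1)\leq N$.

Finally, for arbitrary $\Sigma$, let $K'$ be the intermediate knot in Lemma~\ref{lem:break}(b). Then $\Ord_I(K_1)\leq\Ord_I(K')+\gamma$ by (I3). The orientable case, applied to the concordance $C$, gives $\Ord_I(K')\leq\max\{\Ord_I(K_2),\mu(\Sigma)\}$. This proves \eqref{eq:I}.
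\end{proof}

The next proof uses the standard ribbon disc for $K\#\overline K$, as does the bridge index bound of \cite{JMZ}. The difference is that we do not put $K$ in bridge position.

\begin{proof}[Proof of Corollary~\ref{cor:trunk}]
Take an embedding of $K$ which realises the trunk, with distinct critical heights. Cut it open at its lowest point, and extend the two ends monotonically down to a horizontal plane, which we take to be $\{z=0\}$. This gives an arc $\kappa$ which meets each horizontal plane in at most $\trunk(K)$ points. Consider
\[
\Delta=\{(x,y,u,t)\in\R^3\times[0,\infty)\mid(x,y,t+u^2)\in\kappa\}.
\]
This surface is the disc $\{(p,u)\in\kappa\times\R\mid u^2\leq z(p)\}$, with height function $t=z(p)-u^2$, and its boundary is $K\#\overline K$. The set $\Delta_{\geq t}$ deformation retracts to $\kappa\cap\{z\geq t\}$, which has at most $\frac12\trunk(K)$ components.

Cutting $\Delta$ just below its highest point gives a concordance $C$ from $K\#\overline K$ to the unknot, with $\tr(C)=\mu(C)\leq\frac12\trunk(K)-1$. The unknot has no torsion, so the first statement follows from Theorem~\ref{thm:main} and (H3).

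Dai, Hom, Stoffregen, and Truong defined a concordance invariant $N(K)\leq\Ord_v(K)$ with $N(T_{p,q})=\min\{p,q\}-1$; see \cite[Propositions 1.5 and 1.15]{DHST} and \cite[Section 1]{JMZ}. This gives the second statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crossing}]
We claim that the vertices of a planar graph with $c$ vertices and maximal degree at most $4$ can be ordered so that at most $62\sqrt c$ edges join any initial segment to its complement. By the Lipton--Tarjan theorem~\cite{LT}, the vertices can be partitioned into sets $X,Y,Z$ with no edge from $X$ to $Y$, such that $|X|,|Y|\leq2c/3$ and $|Z|\leq2\sqrt{2c}$. Order $X$ and $Y$ by induction, and list $X$, then $Y$, then $Z$. Each cut is crossed by at most
\[
4\cdot2\sqrt{2c}+62\sqrt{2c/3}\leq62\sqrt c
\]
edges, which proves the claim.

We may assume that $K$ is non-trivial. Apply the claim to a minimal diagram of $K$, which has no loop edges. Lift the diagram to $\R^3$ so that the strands of the $i$-th crossing are at heights $i\pm\frac14$, with the overstrand higher, and so that every edge is monotone. A horizontal plane between two consecutive crossings meets the lift at most $62\sqrt{c(K)}$ times. A plane between the two strands of a crossing meets it at most twice more. Hence $\trunk(K)\leq62\sqrt{c(K)}+2$, and Corollary~\ref{cor:trunk} gives the bound.

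For optimality, $T_{n,n+1}$ has a diagram with $n^2-1$ crossings. It has $\Ord_v=n-1$ by \cite[Corollary 5.3]{JMZ}, and $\Ord_U=\lfloor n/2\rfloor$ by \cite[Lemma 7.1]{GM}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
Remove a concentric ball whose radius is slightly larger than the smallest radius attained on $X$. What remains is a cobordism $\Sigma$ from $K$ to the unknot with $\gamma(\Sigma)=b_1(X)$. The largest number of components in which a concentric ball meets $X$ is $\mu(\Sigma)+1$. By \eqref{eq:U} and \eqref{eq:compare}, $\Ord_U(K)\leq\mu(\Sigma)+b_1(X)$. The last statement follows from the equality $\Ord_U(K_{\gamma,m})=\gamma+m-1$ of \cite[Section 7]{GM}.
\end{proof}

\section{Examples}\label{sec:examples}

We use two facts about the torus knots $T_{n,n+1}$. First, a non-orientable band surgery, the pinch move, turns $T_{n,n+1}$ into $T_{n-2,n-1}$ \cite{Batson,JVC}. Thus $r$ such surgeries unknot $T_{2r,2r+1}$. Second, we need all the torsion exponents.

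\begin{lemma}\label{lem:torus}
The torsion exponents of $\HFK'(T_{n,n+1})$ are the numbers $\min\{i,n-i\}$ for $1\leq i\leq n-1$.
\end{lemma}

\begin{proof}
By the proof of \cite[Lemma 7.1]{GM}, the complex has a basis $y_0,\dots,y_{2n-2}$ with $\de y_{2i}=0$ and $\de y_{2i-1}=U^iy_{2i-2}+U^{n-i}y_{2i}$. Replace $y_{2i-2}$ by $y_{2i-2}+U^{n-2i}y_{2i}$ for $i\leq n/2$, and replace $y_{2i}$ by $y_{2i}+U^{2i-n}y_{2i-2}$ for $i>n/2$. This is a triangular change of basis, after which $\de y_{2i-1}$ is $U^{\min\{i,n-i\}}$ times a basis element.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:distance}]
By \eqref{eq:U} and \eqref{eq:compare}, $\Ord_U^k(K_1)\leq\Ord_U^k(K_2)+M+\gamma(\Sigma)$. Turning $\Sigma$ upside down exchanges maxima and minima, and the stated inequality follows.

Let $K=T_{2r,2r+1}$ and $J=T_{4r-1,4r}$. By Lemma~\ref{lem:torus}, $K$ has exactly one exponent which is at least $r$, and it equals $r$. The knot $J$ has $4r-2$ exponents. Of these, $2r$ are at least $r$, and the largest is $2r-1$.

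By (H3), the exponents of $K\#J$ are those of $K$, those of $J$, and two copies of $\min\{a,a'\}$ for each exponent $a$ of $K$ and each exponent $a'$ of $J$. So $\Ord_U(K\#J)=2r-1=\Ord_U(J)$. On the other hand, $1+2r+4r$ exponents of $K\#J$ are at least $r$. Therefore
\[
\Ord_U^{4r-1}(K\#J)\geq r\qquad\text{and}\qquad\Ord_U^{4r-1}(J)=0,
\]
which gives $d_u^r(K\#J,J)\geq r$. The $r$ pinch moves on $K$ give the opposite inequality.
\end{proof}

For these pairs, the $\Ord_U$ case of \eqref{eq:GM} places no restriction on a cobordism. We finish by showing that \eqref{eq:U} also improves on \eqref{eq:GM} by an unbounded amount when $k=1$.

\begin{proposition}\label{prop:gap}
For $r,j\geq1$, let $K$ be the connected sum of $T_{2r,2r+1}$ and $j$ copies of $T_{2,3}\#\overline{T_{2,3}}$. There is a non-orientable cobordism $\Sigma$ from $K$ to the unknot with $\tr(\Sigma)=\Ord_U(K)=r$. However, every cobordism from $K$ to the unknot satisfies $M+\gamma\geq2j/3$.
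\end{proposition}

\begin{proof}
We have $\Ord_U(K)=r$ by Lemma~\ref{lem:torus} and (H3). Each summand $T_{2,3}\#\overline{T_{2,3}}$ can be removed by one saddle followed by one maximum. Remove them one at a time, and then perform $r$ pinch moves. The resulting cobordism has trunk $r$.

Now take any cobordism to the unknot, and cap it off to a surface $X\subset B^4$ with $M+1$ radial minima. Let $W$ be the double cover of $B^4$ branched along $X$, and put $b_i=\dim H_i(W;\mathbb Z/3)$. The group $\pi_1(B^4\setminus X)$ is generated by $M+1$ meridians, so $b_1\leq M$. By duality, $b_3\leq b_1$. Since $\chi(W)=1+\gamma$, we have $b_2=\gamma+b_1+b_3$. Each of the $2j$ trefoils contributes a summand $\mathbb Z/3$ to $H_1(\de W)$. The exact sequence of $(W,\de W)$ then gives
\[
2j\leq\dim H_1(\de W;\mathbb Z/3)\leq b_2+b_1\leq\gamma+3M.\qedhere
\]
\end{proof}

\begin{thebibliography}{DHST21}

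\bibitem[AE20]{AE} A. Alishahi and E. Eftekhary, \emph{Knot Floer homology and the unknotting number}, Geom. Topol. 24 (2020).

\bibitem[AL22]{AL} S. Allen and C. Livingston, \emph{An Upsilon torsion function for knot Floer homology}, arXiv:2208.04768.

\bibitem[Bat14]{Batson} J. Batson, \emph{Nonorientable slice genus can be arbitrarily large}, Math. Res. Lett. 21 (2014).

\bibitem[BLZ21]{BLZ} M. Borodzik, B. Liu, and I. Zemke, \emph{Heegaard Floer homology and plane curves with non-cuspidal singularities}, arXiv:2104.13709.

\bibitem[BP16]{BP} M. Borodzik and M. Powell, \emph{Embedded Morse theory and relative splitting of cobordisms of manifolds}, J. Geom. Anal. 26 (2016).

\bibitem[DHST21]{DHST} I. Dai, J. Hom, M. Stoffregen, and L. Truong, \emph{More concordance homomorphisms from knot Floer homology}, Geom. Topol. 25 (2021).

\bibitem[DZ17]{DZ} D. Davies and A. Zupan, \emph{Natural properties of the trunk of a knot}, J. Knot Theory Ramifications 26 (2017).

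\bibitem[Eft24]{Eftekhary} E. Eftekhary, \emph{Tangle replacements and knot Floer homology torsions}, arXiv:2410.13283.

\bibitem[GM23]{GM} S. Gong and M. Marengon, \emph{Nonorientable link cobordisms and torsion order in Floer homologies}, Algebr. Geom. Topol. 23 (2023). Numbering as in arXiv:2010.06577.

\bibitem[Him25]{Himeno} K. Himeno, \emph{The unoriented band unknotting numbers of torus knots}, arXiv:2502.14304.

\bibitem[JVC21]{JVC} S. Jabuka and C. A. Van Cott, \emph{On a nonorientable analogue of the Milnor conjecture}, Algebr. Geom. Topol. 21 (2021).

\bibitem[JMZ20]{JMZ} A. Juh\'asz, M. Miller, and I. Zemke, \emph{Knot cobordisms, bridge index, and torsion in Floer homology}, J. Topol. 13 (2020).

\bibitem[JZ18]{JZ} A. Juh\'asz and I. Zemke, \emph{Stabilization distance bounds from link Floer homology}, arXiv:1810.09158.

\bibitem[Kim20]{Kim} J. Kim, \emph{Links of second smallest knot Floer homology}, arXiv:2011.11810.

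\bibitem[KM21a]{KM1} P. B. Kronheimer and T. S. Mrowka, \emph{Instantons and Bar-Natan homology}, Compos. Math. 157 (2021).

\bibitem[KM21b]{KM2} P. B. Kronheimer and T. S. Mrowka, \emph{Instantons and some concordance invariants of knots}, J. Lond. Math. Soc. 104 (2021).

\bibitem[Lip06]{Lipshitz} R. Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology}, Geom. Topol. 10 (2006).

\bibitem[LT79]{LT} R. J. Lipton and R. E. Tarjan, \emph{A separator theorem for planar graphs}, SIAM J. Appl. Math. 36 (1979).

\bibitem[MOS09]{MOS} C. Manolescu, P. Ozsv\'ath, and S. Sarkar, \emph{A combinatorial description of knot Floer homology}, Ann. of Math. 169 (2009).

\bibitem[Ni14]{Ni} Y. Ni, \emph{Homological actions on sutured Floer homology}, Math. Res. Lett. 21 (2014).

\bibitem[Oza10]{Ozawa} M. Ozawa, \emph{Waist and trunk of knots}, Geom. Dedicata 149 (2010).

\bibitem[OSS15]{GridBook} P. Ozsv\'ath, A. Stipsicz, and Z. Szab\'o, \emph{Grid homology for knots and links}, Math. Surveys Monogr. 208, Amer. Math. Soc., 2015.

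\bibitem[OSS17]{OSS} P. Ozsv\'ath, A. Stipsicz, and Z. Szab\'o, \emph{Unoriented knot Floer homology and the unoriented four-ball genus}, Int. Math. Res. Not. (2017).

\bibitem[OS08]{OSLinks} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. 8 (2008).

\bibitem[Sar11]{SarkarTau} S. Sarkar, \emph{Grid diagrams and the Ozsv\'ath--Szab\'o tau-invariant}, Math. Res. Lett. 18 (2011).

\bibitem[Sar20]{SarkarRibbon} S. Sarkar, \emph{Ribbon distance and Khovanov homology}, Algebr. Geom. Topol. 20 (2020).

\bibitem[Wan21]{Wang} J. Wang, \emph{Link Floer homology also detects split links}, Bull. Lond. Math. Soc. 53 (2021).

\bibitem[Zem15]{ZGraph} I. Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\bibitem[Zem19]{ZRibbon} I. Zemke, \emph{Knot Floer homology obstructs ribbon concordance}, Ann. of Math. 190 (2019).

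\bibitem[Zhu26]{Zhu} K. Zhu, \emph{Torsion order and the next-to-top term of knot Floer homology}, arXiv:2611.24539.

\end{thebibliography}

\end{document}
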